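# Short proofs of the free inverse function theorem and the free Jacobian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascoe proved that a free map has an everywhere nonsingular derivative if and only if it is injective, if and only if it has a free inverse. We obtain the whole equivalence, over any unital ring, from one 2×2 block conjugation. We then give a self-contained proof of his free Jacobian theorem, in Augat's stronger form that the inverse is a single free polynomial map. That proof uses neither the Ax–Grothendieck theorem nor the Dicks–Lewin–Schofield theorem.

## 1. Statements and previous work

### Definitions

Let $k$ be a unital ring. We consider $N$-tuples of square matrices over $k$, of all sizes. Direct sums, block matrices and products with a single matrix are formed coordinatewise.

A *free domain* is a set $\Omega$ of such tuples that is closed under direct sums and satisfies one of the following conditions.

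- **(A)** $\Omega$ is closed under all similarities $X\mapsto S^{-1}XS$.
- **(B)** $k$ is a local field, and for each $X\in\Omega$ we have $S^{-1}XS\in\Omega$ for all $S$ sufficiently near $I$.

These include all the domains in [P]. Section 4 compares the definitions.

A *free map* is a size-preserving map $f$ from a free domain $\Omega$ to $N'$-tuples such that
$$f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(S^{-1}XS)=S^{-1}f(X)S \tag{1.1}$$
whenever the arguments lie in $\Omega$. No continuity is assumed.

As in [P], the derivative at $Z\in\Omega$ is defined by
$$f\begin{pmatrix}Z&H\\0&Z\end{pmatrix}=\begin{pmatrix}f(Z)&Df(Z)[H]\\0&f(Z)\end{pmatrix} \tag{1.2}$$
whenever the argument on the left lies in $\Omega$. It is *nonsingular* if $Df(Z)[H]=0$ implies $H=0$.

**Theorem 1 (inverse function theorem, Pascoe [P]).** *For a free map $f$ on $\Omega$, the following are equivalent.*

1. *$Df(Z)$ is nonsingular for every $Z\in\Omega$.*
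2. *$f$ is injective.*
3. *$f^{-1}\colon f(\Omega)\to\Omega$ exists and is a free map.*

**Theorem 2 (free Jacobian theorem, Pascoe [P] and Augat [A]).** *Let $P$ be an $N$-tuple of complex polynomials in $N$ noncommuting variables, acting on $N$-tuples of complex matrices of all sizes. The following are equivalent.*

- *(a) $DP(Z)$ is nonsingular for every $Z$.*
- *(b) $P$ is injective.*
- *(c) $P$ is bijective.*
- *(d) $P$ is bijective, and at each size $P^{-1}$ agrees with a free polynomial map.*
- *(e) There is a free polynomial map $Q$ with $Q\circ P=P\circ Q=\mathrm{id}$.*

### Known proofs

In Theorem 1, Pascoe proves (1)⇒(2) by evaluating $f$ on a 4×4 block matrix in two ways. Mancuso [M] adapts that calculation to operator domains.

The shortest proof of (1)⇒(2) that I know is due to Klep and Špenko [KŠ, §3 and Proposition 5.6], for differentiable maps over $\mathbb R$ or $\mathbb C$. They differentiate along a rotation to obtain
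$$Df(Z)[ZT-TZ]=f(Z)T-Tf(Z),$$
and specialize this to a formula for $f(X)-f(Y)$. Agler and McCarthy [AM, §2] also record this identity.

Freeness of the inverse is a further step. Pascoe leaves it to the reader, with a reference to Helton, Klep and McCullough [HKM].

In Theorem 2, Pascoe proves the equivalence of (a)–(d). He uses Theorem 1, the Ax–Grothendieck theorem, the polynomiality of inverses of injective polynomial maps [R], and the power series theory of free analytic functions [KV]. Augat adds (e). He develops a theory of hyporational series and degree maps on skew fields, and then invokes the Jacobian theorem for free algebras of Dicks–Lewin [DL] and Schofield [S].

### What is new

The theorems are known. The contribution is their proofs.

**For Theorem 1**, we go directly from (1) to (3) by showing that whatever commutes with $f(Z)$ commutes with $Z$. Injectivity and freeness of the inverse come out of the same line. The proof needs no commutator identity for $Df$, no difference formula, no differentiation and no separate argument for (2)⇒(3). It covers all rings and both kinds of domain.

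The gain here is economy rather than a new mechanism. The shear is the device used in [P] and [HKM], the commutator viewpoint is in [AM] and [KŠ], and [HKM] pulls intertwining relations back through proper maps. Remark 3 shows that commutator directions at a larger matrix size cannot be avoided.

**For Theorem 2**, all the outside results listed above are removed. They are replaced by one elementary lemma on nilpotent matrices, which is proved here and used twice.

## 2. Proof of Theorem 1

By the definition (1.2), condition (1) says that
$$f\begin{pmatrix}Z&H\\0&Z\end{pmatrix}=f(Z\oplus Z)\quad\Longrightarrow\quad H=0. \tag{2.1}$$
This is a special case of injectivity, so (3)⇒(2)⇒(1).

Assume (1), and let $T$ commute with $f(Z)$. Then $S=\begin{pmatrix}I&T\\0&I\end{pmatrix}$ commutes with $f(Z\oplus Z)=f(Z)\oplus f(Z)$, so
$$f(Z\oplus Z)=f\big(S^{-1}(Z\oplus Z)S\big)=f\begin{pmatrix}Z&ZT-TZ\\0&Z\end{pmatrix}.$$
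(In case (B), first multiply $T$ by a small nonzero scalar, so that this point lies in $\Omega$.) By (2.1), $T$ commutes with $Z$.

Taking $Z=X\oplus Y$ and $T=\begin{pmatrix}0&R\\0&0\end{pmatrix}$, we obtain
$$f(X)R=Rf(Y)\quad\Longrightarrow\quad XR=RY. \tag{2.2}$$
For $R=I$, this says that $f$ is injective. For invertible $R$, it says that $f^{-1}$ respects similarity. Finally, (1.1) read from right to left shows that $f(\Omega)$ is a free domain of the same type as $\Omega$, and that $f^{-1}$ respects direct sums. This proves (3). ∎

**Remark 3.** Over $\mathbb C$, take $f(Z)=Z^2$ on $\Omega=\{Z:Z^2=I\}$. Injectivity already fails at size one. The directions allowed in (1.2) are those with $ZH+HZ=0$. At size one, the only such direction is zero. At any size, each such direction is a commutator, since $H=ZT-TZ$ for $T=ZH/2$. So a proof of (1)⇒(2) must, in general, use the hypothesis at a larger size and in a commutator direction.

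## 3. Proof of Theorem 2

The implications (e)⇒(d)⇒(c)⇒(b) are immediate, and (b)⇒(a) follows from (2.1). We prove (a)⇒(e).

Let $A=\mathbb C\langle x_1,\dots,x_N\rangle$ and $E=A\otimes A^{\mathrm{op}}$, so that $(a\otimes b)(c\otimes d)=ac\otimes db$. For $X,Y\in M_n(\mathbb C)^N$, evaluate $a\otimes b$ at $(X,Y)$ as the operator
$$H\longmapsto a(X)\,H\,b(Y)\qquad\text{on } M_n(\mathbb C).$$
This defines an algebra homomorphism on $E$.

These evaluations separate the elements of $E$. To see this, let $X=Y$ be the tuple of left multiplications by the $x_i$ on $A$ modulo words of length greater than $m$. Then $a\mapsto a(X)$ is injective on polynomials of degree at most $m$. Moreover, $M_n\otimes M_n^{\mathrm{op}}\to\operatorname{End}(M_n)$ is injective, as one checks on matrix units.

**Lemma 4.** *Let $C\in M_r(E)$. If $C(X,Y)$ is nilpotent for all $n$ and all $X,Y\in M_n(\mathbb C)^N$, then $C^r=0$.*

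*Proof.* Fix $n,X,Y$. It suffices to show that $C(X,Y)^r=0$.

Let $U=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ with $\zeta=e^{2\pi i/n}$, and let $V$ be the cyclic shift matrix. These matrices generate $M_n(\mathbb C)$, commute up to a nonzero scalar, and satisfy $U^n=V^n=I$.

On $M_n(\mathbb C)$, let $W_1,W_2$ be left multiplication by $U,V$, and let $W_3,W_4$ be right multiplication by $U,V$. Take central indeterminates $t_1,\dots,t_4$, and let $\mathcal B$ be the unital $\mathbb C$-algebra generated by the four elements $t_jW_j$.

Every element of $\mathcal B$ has the form $\sum_\alpha c_\alpha W^\alpha t^\alpha$ with $c_\alpha\in\mathbb C$. A nonzero element therefore has an invertible leading coefficient in lexicographic order, so $\mathcal B$ has no zero divisors. Also, $\mathcal B$ is a finitely generated module over its central subring $\mathbb C[t_1^n,\dots,t_4^n]$. Inverting the nonzero elements of that subring embeds $\mathcal B$ in an algebra that is finite-dimensional over a field and has no zero divisors. Such an algebra is a division ring.

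Write $X=\phi(U,V)$ and $Y=\psi(U,V)$, where $\phi,\psi$ are tuples of free polynomials. Put
$$\widetilde C=C\big(\phi(t_1U,t_2V),\ \psi(t_3U,t_4V)\big)\in M_r(\mathcal B).$$
At each $t\in\mathbb C^4$, this is a nilpotent operator on a space of dimension $rn^2$. Hence $\widetilde C^{\,rn^2}=0$ identically.

A nilpotent $r\times r$ matrix over a division ring has $r$th power zero, because the images of its powers drop in dimension until they vanish. Thus $\widetilde C^{\,r}=0$. Now set $t=(1,1,1,1)$. ∎

Assume (a). The linear part of $P$ is $DP(0)$ at size one, so it is invertible. After composing with an invertible affine map, we may assume that
$$P_i=x_i+\text{terms of degree at least }2. \tag{3.1}$$

Define linear maps $\partial_j\colon A\to E$ on monomials by
$$\partial_jw=\sum_{w=ux_jv}u\otimes v,$$
and let $J=(\partial_jP_i)_{i,j}\in M_N(E)$ be the Jacobian matrix.

### Step 1. The Jacobian matrix has a polynomial inverse

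Multiplying block triangular matrices shows that $DP(Z)=J(Z,Z)$. For $Z=X\oplus Y$, the restriction of this operator to directions supported in the upper right block is $J(X,Y)$. So every $J(X,Y)$ is injective.

Write $J=I+J_1+\dots+J_d$, where $d\ge1$ and $J_\ell$ is homogeneous of total degree $\ell$. Form the companion matrix
$$C=\begin{pmatrix}-J_1&\cdots&-J_{d-1}&-J_d\\ I&&&0\\ &\ddots&&\vdots\\ &&I&0\end{pmatrix}\in M_{Nd}(E).$$

Suppose that $C(X,Y)$ has an eigenvalue $\lambda\ne0$. The lower block rows force an eigenvector to have the form $(\lambda^{-1}\xi,\dots,\lambda^{-d}\xi)$ with $\xi\neq0$. The first row then gives $J(X/\lambda,Y/\lambda)\xi=0$, a contradiction. So every $C(X,Y)$ is nilpotent, and Lemma 4 gives $C^{Nd}=0$.

The homogeneous parts $K_m$ of the formal power series $J^{-1}$ satisfy
$$K_0=I,\qquad K_m=-\sum_{\ell=1}^dJ_\ell K_{m-\ell}\quad(m\geq1),$$
where $K_m=0$ for $m<0$. Thus $K_m$ is the upper left block of $C^m$, which vanishes for $m\ge Nd$. Hence $J^{-1}\in M_N(E)$.

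### Step 2. Expansion in powers of $P$

For a word $w=i_1\cdots i_m$ in the letters $1,\dots,N$, write $P^w=P_{i_1}\cdots P_{i_m}$. By (3.1), $P^w$ is $x^w$ plus terms of higher degree. So every formal power series $a$ has a unique expansion
$$a=\sum_w a_wP^w,\qquad a_w\in\mathbb C,$$
and $a_w$ depends only on the terms of $a$ of degree at most $|w|$. Our goal is to show that this expansion is finite when $a\in A$.

Define the formal series
$$L_ua=\sum_v a_{uv}P^v,\qquad R_va=\sum_u a_{uv}P^u,\qquad \delta_ia=\sum_{u,v}a_{uiv}\,P^u\otimes P^v.$$
The product rule, applied to each $P^w$, gives
$$\partial_ja=\sum_i(\delta_ia)\,J_{ij}.$$

Now let $a\in A$. Multiplying on the right by $J^{-1}$ shows that each $\delta_ia$ lies in $E$. Write it as a finite sum $\sum_s b_{is}\otimes c_{is}$ with $b_{is},c_{is}\in A$. Taking the coefficient of $P^u$ in the first factor, or of $P^v$ in the second, gives
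$$L_{ui}a=\sum_s (b_{is})_u\,c_{is},\qquad R_{iv}a=\sum_s(c_{is})_v\,b_{is}.$$
Since also $L_\varnothing a=R_\varnothing a=a$, we have proved:

> **(∗)** If $a\in A$, then the series $L_ua$ span a finite-dimensional subspace of $A$, and every $R_va$ lies in $A$.

### Step 3. The expansion terminates

Fix a nonzero $a\in A$. Let $g\in A^r$ be a column whose entries form a basis for the span of the $L_ua$. Expand it as $g=\sum_w g_wP^w$ with $g_w\in\mathbb C^r$. The vectors $g_w$ span $\mathbb C^r$, since a row vector annihilating all of them annihilates $g$.

As $L_iL_u=L_{ui}$, there are matrices $B_i\in M_r(\mathbb C)$ with $L_ig=B_ig$. Comparing coefficients gives $g_{iv}=B_ig_v$, and hence $g_{uv}=B^ug_v$. Put
$$\Lambda(x)=\sum_iB_ix_i,\qquad G=(I-\Lambda(P))^{-1}=\sum_uB^uP^u.$$
Then
$$Gg_v=\sum_ug_{uv}P^u=R_vg, \tag{3.2}$$
which has polynomial entries by (∗). Since the $g_v$ span $\mathbb C^r$, the matrix $G$ has polynomial entries.

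On $M_n(\mathbb C)^N$, consider the polynomial function
$$h(X)=\det\Big(I-\sum_iB_i\otimes X_i\Big).$$
We have $h(P(X))\det G(X)=1$, and both factors are polynomials in the entries of $X$. So $h\circ P$ is constant, equal to $h(0)=1$. If $h-1$ were nonzero, then by (3.1) its lowest nonzero homogeneous part would survive in $h\circ P-1$. Therefore $h=1$.

In particular $h(tX)=1$ for all $t\in\mathbb C$, so $\sum_iB_i\otimes X_i$ is nilpotent. This holds for every $X$ of every size. Lemma 4, applied to $\Lambda$ as a matrix over $A\otimes1\subset E$, gives $\Lambda(x)^r=0$. Now (3.2) with $v=\varnothing$ reads
$$g=\sum_{m<r}\Lambda(P)^m g_\varnothing .$$
So the entries of $g$ are polynomials in $P$. Hence so is $a$, which is a linear combination of them.

Taking $a=x_1,\dots,x_N$ gives a free polynomial map $Q$ with $Q\circ P=\mathrm{id}$. Then $(P\circ Q)\circ P=P$, and uniqueness of expansions in $P$ gives $P\circ Q=\mathrm{id}$. ∎

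**Credit.** The conclusion of Step 1 is due to Augat [A], as is the idea of using division rings to get bounds independent of matrix size. The ring in Lemma 4 comes from the classical construction of symbol algebras. Steps 2 and 3 reprove the theorem of [DL] and [S] over $\mathbb C$. The matrices $B_i$ are the standard minimal realization of a rational series, which goes back to Schützenberger and Fliess; see [BR]. Step 3 is modelled on the theorem of Klep and Volčič [KVo] that an everywhere invertible monic pencil has jointly nilpotent coefficients.

Pascoe also has a corollary for commuting matrices. It follows as in [P], from Theorem 1 on the set of commuting tuples together with [R]. I claim no further simplification of that deduction.

## 4. Comparison of definitions

These remarks check that Theorem 1 has the full scope of the original. They are not steps in its proof.

**The block form in (1.2) is automatic.** Suppose $XR=RY$, where $X,Y\in\Omega$ and $R$ may be rectangular. Conjugation by $\begin{pmatrix}I&R\\0&I\end{pmatrix}$ fixes $X\oplus Y$, so it fixes $f(X)\oplus f(Y)$. Thus $f(X)R=Rf(Y)$. Apply this standard fact to the relations
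$$\begin{pmatrix}Z&H\\0&Z\end{pmatrix}\begin{pmatrix}I\\0\end{pmatrix}=\begin{pmatrix}I\\0\end{pmatrix}Z,\qquad Z\begin{pmatrix}0&I\end{pmatrix}=\begin{pmatrix}0&I\end{pmatrix}\begin{pmatrix}Z&H\\0&Z\end{pmatrix}.$$
The result is the three prescribed blocks of (1.2).

**Allowing more directions changes nothing.** In case (B), one can extend $f$ to all conjugates of points of $\Omega$ by $\tilde f(S^{-1}XS)=S^{-1}f(X)S$, and use $\tilde f$ in (1.2). If $\Omega$ is open at each size, this defines $Df(Z)[H]$ for every $H$. Nonsingularity in this sense implies (1). Conversely, (1) gives (2.2), which shows that $\tilde f$ is injective. By (1.2), each map $H\mapsto D\tilde f(Z)[H]$ is then injective.

**Relative openness.** Over a local field, [P] asks that $\Omega$ be "relatively open in its orbit". This can mean open in each single similarity orbit, or open in the union of the orbits that it meets. Both readings imply (B), by continuity of conjugation, so Theorem 1 applies under either.

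The first reading is equivalent to (B). Indeed, as $Y$ runs over the orbit of $X$, the linear system $XS=SY$ in the unknown $S$ has constant rank. By Cramer's rule, its solution $S=I$ at $Y=X$ extends to a continuous solution for $Y$ near $X$. So (B) puts all such $Y$ in $\Omega$. Under this reading, Theorem 1 is Pascoe's statement verbatim.

Under the second reading, $f^{-1}$ still exists and satisfies (1.1), and $f(\Omega)$ still satisfies (B). However, $f(\Omega)$ need not be open in the union of its orbits, so that property cannot be part of conclusion (3). For an example, let
$$\Sigma=(-1,0)\cup\{1\},\qquad \Omega=\{X:\ \|X\|<2,\ \sigma(X)\subset\Sigma\},\qquad f(X)=X^2.$$
The set $\Omega$ is closed under direct sums and open in the union of its orbits. Squaring is injective on all matrices with spectrum in $\Sigma$. Indeed, $X^2=Y^2$ gives $X(X-Y)=(X-Y)(-Y)$, and $X$ and $-Y$ have disjoint spectra, so $X=Y$.

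For $-1<t<0$, the matrix $X_t=\begin{pmatrix}1&2\\0&t\end{pmatrix}$ lies outside $\Omega$ but is similar to a point of $\Omega$. So $X_t^2$ lies outside $f(\Omega)$ but is similar to a point of $f(\Omega)$. Yet $X_t^2\to I\in f(\Omega)$ as $t\to-1$.
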